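\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\wk}[1]{\llbracket #1\rrbracket}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Efficient estimation of the coupling constant of the $\Phi^4_3$ measure from a single realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\Phi^4_3$ measure on the torus is singular with respect to the Gaussian free field, and no explicit likelihood is available for its coupling constant $\lambda$. We determine how accurately $\lambda$ can be recovered from the Fourier modes $|k|\le N$ of one realization. For every $\lambda>0$, an explicit estimator built on the fourth Wick power is asymptotically normal at rate $\sqrt N$, with a variance that does not depend on $\lambda$. A Bernstein--von Mises theorem holds for every prior with a density, so that both the rate and the variance are optimal. These results yield confidence intervals and a goodness-of-fit test with known asymptotic level.
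\end{abstract}

\section{Introduction}

The $\Phi^4_3$ measure is the basic example of an interacting Euclidean field in dimension three. Formally, it is the Gibbs measure with energy $\lambda\int\varphi^4$ with respect to the Gaussian free field. Its construction goes back to Glimm and Jaffe \cite{GJ73} and Feldman \cite{Fel74}; see \cite{Hai14,BG20} for more recent approaches. As for any parametric family of Gibbs measures, one may ask how precisely the parameter can be inferred from one configuration. On a two-dimensional torus the measures are all equivalent, and consistent estimation is impossible. In dimension three the small scales carry an unbounded amount of information.

What is known about this information comes from proofs of singularity. Barashkov and Gubinelli \cite{BG21}, and Hairer in a note developed with Kusuoka and Nagoji in \cite{HKN24}, showed that $\Phi^4_3$ is singular with respect to the free field; see also \cite{OOT20} for a related model. They use the integral of the fourth Wick power of the regularized field, whose order of magnitude differs under the two measures. A consistent estimator of $\lambda$ can be read from the proof in \cite{HKN24}. To our knowledge, the optimal rate of estimation has not been determined, and neither a limit distribution nor a lower bound is available.

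The existing statistical methods concern other kinds of data. Spectral estimators for stochastic partial differential equations \cite{HR95,Cia18,PS20} observe Fourier modes during a time interval, and are derived from Girsanov's theorem in the time variable. Score matching has been applied to samples of lattice field theories \cite{SJL25}, but it relies on the logarithmic derivative of a density, whereas $\Phi^4_3$ is singular even with respect to its smooth translates \cite[Question~1]{FP26}. For one realization of the continuum field, the likelihood of the low modes is a renormalized integral over all the unobserved ones.

This paper settles the estimation problem at every coupling strength. The modes $|k|\le N$ carry an information $\I_N\sim \mathsf I N$ on $\lambda$, with an explicit constant $\mathsf I$, and the normalized quartic statistic extracts all of it. We use one result of the constructive theory, the coercivity estimate of \cite{BG20}. From it we deduce that the field, revealed scale by scale, is absolutely continuous with respect to a Markov diffusion with an explicit likelihood. This gives asymptotic normality. To pass from this diffusion to the observed modes, we write the unobserved part of the quartic energy as a Gaussian divergence in the unobserved coordinates. This part is therefore conditionally centered under the free field, and a change of variables which fixes the data removes it from the likelihood ratio.

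Section~\ref{sec-back} fixes the notation, recalls the result of \cite{BG20} and defines the estimator. The main results are Theorems~\ref{thm-clt} and~\ref{thm-bvm} in Section~\ref{sec-asymp}, on asymptotic normality and on efficiency respectively. Section~\ref{sec-gof} derives a test which compares several frequency shells. The longer proofs are gathered in Section~\ref{sec-proofs}, and two auxiliary results are placed in the appendices.

\section{Background on the $\Phi^4_3$ measure and definition of the estimator}\label{sec-back}

\subsection{General notation, scale decomposition}

The torus $(\mathbb R/2\pi\mathbb Z)^3$ carries its Haar probability measure, to which $\int f$, $\jb{f,g}$ and $\|f\|_p$ refer. Another normalization of the volume would only rescale the field and $\lambda$. For $k\in\mathbb Z^3$ we set $\jb k=(1+|k|^2)^{1/2}$ and $\|f\|_{H^s}^2=\sum_k\jb k^{2s}|\hat f(k)|^2$. A Fourier multiplier is identified with its symbol. It is called \emph{admissible} if this symbol is even and takes values in $[0,1]$. An example is the projection $\Pi_N$ on the modes $|k|\le N$; we put $\Pi_\infty=1$. The letters $c$ and $C$ denote positive constants, which may depend on $\lambda$.

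Let $\rho$ be a smooth nonincreasing function, equal to $1$ on $[0,9/10]$ and to $0$ on $[1,\infty)$. Define
\[
\rho_t(k)=\rho(\jb k/t),\qquad g_t(k)=\rho_t(k)^2\jb k^{-2},\qquad J_t(k)=(\partial_tg_t(k))^{1/2}.
\]
Then
\begin{equation}\label{eq-J}
J_t(k)=0\ \text{ unless }\ \tfrac9{10}t\le\jb k\le t,\qquad J_t(k)^2\le Ct^{-3},\qquad\int_0^\infty J_t(k)^2dt=\jb k^{-2}.
\end{equation}
Given a cylindrical Brownian motion $B$ on $L^2$, let $W_t=\int_0^tJ_s\,dB_s$. This field has spectrum $g_t$, it vanishes for $t\le1$, and $W_\infty$ is the free field with covariance $(1-\Delta)^{-1}$. Let $\mathcal T_t$ be the finite-dimensional space of real trigonometric polynomials with frequencies in $\{\rho_t>0\}$. On the space of continuous paths with $X_t\in\mathcal T_t$, we denote by $X$ the canonical process, by $(\F_t)$ its filtration, by $\F_\infty$ the $\sigma$-algebra generated by all the $\F_t$, and by $\mu$ the law of $W$.

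Let $H_n(z;\sigma^2)$ be the Hermite polynomials with variance $\sigma^2$, so that $H_4(z;\sigma^2)=z^4-6\sigma^2z^2+3\sigma^4$. For admissible $\chi$, we write
\[
\wk{(\chi X_t)^n}=H_n\Big(\chi X_t;\sum_k\chi(k)^2g_t(k)\Big),
\]
whatever the law of $X$. Finally, $f\succ g=\sum_j\Delta_jf\,S_{j-1}g$ is the usual paraproduct, built from the Littlewood--Paley blocks $\Delta_j$ and their partial sums $S_j$.

\subsection{The $\Phi^4_3$ measure}

For $\lambda>0$ and $T>1$, consider
\[
\Gamma_T(f)=\lambda\int(f^4-a_Tf^2+b_T),\qquad dP^T_\lambda=\mathcal Z_T^{-1}e^{-\Gamma_T(X_T)}d\mu ,
\]
where $\mathcal Z_T$ is the normalizing constant. The next theorem is proved in \cite{BG20}. We use the conventions of \cite[Section~2]{BG21}, where part (b) is recalled as Theorem~3.

\begin{theorem}[Barashkov and Gubinelli]\label{thm-BG}
There are constants $a_T,b_T$, polynomial in $\lambda$, and admissible multipliers $\theta_t$ with the following properties. One has $\theta_tJ_s=0$ for $s\ge t$, and $\theta_t(k)=1$ for $|k|\le t/2$ when $t$ is large. Moreover, for each $\lambda>0$:
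\begin{itemize}
\item[(a)] $\sup_T|\log\mathcal Z_T|<\infty$, and the law of $X_T$ under $P_\lambda^T$ converges weakly, as $T\to\infty$, to a probability measure $\nu_\lambda$ on distributions.
\item[(b)] For a progressively measurable process $u$, put $Z_t=\int_0^tJ_su_s\,ds$ and
\begin{equation}\label{eq-l}
l_t=u_t+4\lambda J_t\wk{W_t^3}+12\lambda J_t\big(\wk{W_t^2}\succ\theta_tZ_t\big).
\end{equation}
If $\E[\|Z_T\|_4^4+\int_0^T\|u_t\|_2^2dt]<\infty$, then, with $c$ and $C$ independent of $T$ and $u$,
\[
\E\Big[\Gamma_T(W_T+Z_T)+\frac12\int_0^T\|u_t\|_2^2dt\Big]\ge c\,\E\Big[\|Z_T\|_4^4+\int_0^T\|l_t\|_2^2dt\Big]-C .
\]
\end{itemize}
\end{theorem}

The limit $\nu_\lambda$ is the $\Phi^4_3$ measure with coupling constant $\lambda$. It depends measurably on $\lambda$, being a limit of continuous families. We work under the following assumption.

\begin{itemize}
\item[\textbf{[Mod]}] The field $\varphi$ has law $\tilde\nu_\lambda$ for some $\lambda>0$, where $(\tilde\nu_\lambda)_{\lambda>0}$ is a measurable family of probability measures with $\tilde\nu_\lambda\ll\nu_\lambda$. The observation is $\Pi_N\varphi$.
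\end{itemize}

The main case is $\tilde\nu_\lambda=\nu_\lambda$. The assumption also allows an external source, a bounded perturbation of the energy, or a conditioning on an event of positive probability. The estimator does not require this perturbation to be known.

\subsection{Definition of the estimator}

For $N\ge1$, let
\[
\V_N=\int H_4\Big(\Pi_N\varphi;\sum_{|k|\le N}\jb k^{-2}\Big),\qquad
\I_N=24\sum_{\substack{k_1+k_2+k_3+k_4=0\\|k_1|,\dots,|k_4|\le N}}\ \prod_{i=1}^4\jb{k_i}^{-2}.
\]
The number $\I_N$ is the variance of $\V_N$ under the free field. Our estimator and its normalized error are
\[
\hat\lambda_N=-\frac{\V_N}{\I_N},\qquad U_N=\sqrt{\I_N}\,(\lambda-\hat\lambda_N)=\frac{\V_N+\lambda\I_N}{\sqrt{\I_N}}.
\]
With $\mathrm{Si}(r)=\int_0^rs^{-1}\sin s\,ds$, Appendix~\ref{app-const} shows that
\begin{equation}\label{eq-const}
\frac{\I_N}N\longrightarrow\mathsf I=3072\,\pi^2\int_0^\infty\frac{\mathrm{Si}(r)^4}{r^2}\,dr\in(0,\infty).
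\end{equation}

\section{Asymptotic properties}\label{sec-asymp}

Assumption \textbf{[Mod]} is in force throughout. We attach to $\varphi$ the path $X_t=\rho_t^2\varphi+\beta_t$, where $\beta$ is independent of $\varphi$ and distributed as the bridge $(W_t-\rho_t^2W_\infty)_t$. The law of this path is denoted by $P_\lambda$ when $\varphi\sim\nu_\lambda$, and by $\tilde P_\lambda$ when $\varphi\sim\tilde\nu_\lambda$. Clearly $\tilde P_\lambda\ll P_\lambda$. Since $\rho_{2N}(k)=1$ for $|k|\le N$, we have
\begin{equation}\label{eq-data}
\Pi_NX_t=\Pi_N\varphi\qquad\text{for }t\ge2N .
\end{equation}
The path serves only in the proofs.

\subsection{A reference diffusion with an explicit likelihood}

For $N\in[1,\infty]$ set
\[
V^N_t=\int\wk{(\Pi_NX_t)^4},\qquad v^N_t=4J_t\Pi_N\wk{(\Pi_NX_t)^3},
\]
and omit the superscript when $N=\infty$. By It\^o's formula the $V^N$ are $\mu$-martingales, with brackets $[V^N,V^{N'}]_t=\int_0^t\jb{v^N_s,v^{N'}_s}ds$. Since $H_4(z;\sigma^2)\ge-6\sigma^4$, the local martingale
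\[
\mathcal E^\lambda_t=\exp\Big(-\lambda V_t-\frac{\lambda^2}2[V]_t\Big),\qquad\lambda>0,
\]
is bounded on bounded time intervals, and is thus a martingale. Let $Q_\lambda$ be the probability on $\F_\infty$ whose density with respect to $\mu$ on each $\F_t$ is $\mathcal E_t^\lambda$. It is the law of the diffusion
\[
dX_t=-4\lambda J_t^2\wk{X_t^3}\,dt+J_t\,dB_t .
\]

\begin{proposition}\label{prop-ac}
For every $\lambda>0$, we have $P_\lambda\ll Q_\lambda$ on $\F_\infty$.
\end{proposition}

\begin{remark}
The idea of dominating $\Phi^4_3$ by the law of a process with drift comes from \cite{BG21}. The drift used there is path dependent, and contains a paraproduct and an auxiliary damping term. The drift of $Q_\lambda$ is Markovian and linear in $\lambda$, which makes the log-likelihood quadratic.
\end{remark}

\subsection{Asymptotic normality of the estimator}

\begin{theorem}\label{thm-clt}
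Let $\lambda>0$ and $0<s_1<\dots<s_m=1$. Under $\tilde\nu_\lambda$, as $N\to\infty$, the vector
\[
\I_N^{-1/2}\big(\V_{s_jN}+\lambda\I_{s_jN}\big)_{1\le j\le m}
\]
converges in distribution to a centered Gaussian vector with covariance $(s_i\wedge s_j)_{i,j}$. In particular,
\[
\sqrt N\,(\hat\lambda_N-\lambda)\stackrel d\longrightarrow\mathcal N(0,\mathsf I^{-1}).
\]
\end{theorem}

\begin{corollary}
Let $z_\alpha$ be the standard normal quantile of order $1-\alpha/2$. The interval $\hat\lambda_N\pm z_\alpha\I_N^{-1/2}$ has asymptotic coverage $1-\alpha$ for every $\lambda>0$. Moreover, $\tilde\nu_\lambda$ and $\tilde\nu_{\lambda'}$ are mutually singular when $\lambda\ne\lambda'$.
\end{corollary}

\begin{proof}
The first claim is immediate. For the second, choose a subsequence along which $\hat\lambda_N$ converges almost surely under both measures. The two limits differ.
\end{proof}

\subsection{Asymptotic efficiency of the estimator}

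The likelihood $\mathcal E^\lambda_{2N}$ involves unobserved modes, which carry information of the same order as the observed ones. The next proposition eliminates them. An inequality in one direction will be enough.

\begin{proposition}\label{prop-shift}
Fix $h\in\mathbb R$ and let $\delta=h/\sqrt{\I_N}$. For $N$ large enough, depending only on $h$, there is a measurable function $R_N(\lambda,X)\ge0$ with the following properties.
\begin{itemize}
\item[(a)] If $\lambda>0$, $\lambda+\delta>0$, and $G\ge0$ is a measurable function of $\Pi_NX_{2N}$ and $(X_t)_{t\le N}$, then
\[
\E_{Q_{\lambda+\delta}}[G]\ge\E_{Q_\lambda}[G\,R_N].
\]
\item[(b)] For each $\lambda>0$, $R_N\exp(hU_N+h^2/2)\to1$ in $P_\lambda$-probability.
\end{itemize}
\end{proposition}

We now make the parameter random.

\begin{itemize}
\item[\textbf{[Pr]}] The parameter $\lambda$ is drawn from a probability $\pi$ on $(0,\infty)$ which has a Lebesgue density.
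\end{itemize}

\begin{theorem}\label{thm-bvm}
Assume \textbf{[Mod]} and \textbf{[Pr]}. The total variation distance between the conditional law of $\lambda$ given $\Pi_N\varphi$ and $\mathcal N(\hat\lambda_N,\I_N^{-1})$ tends to $0$ in mean, under the joint law of $(\lambda,\varphi)$.
\end{theorem}

\begin{corollary}\label{cor-eff}
Let $w\ge0$ be bounded, even and nondecreasing on $[0,\infty)$, and let $w^*$ be its mean under $\mathcal N(0,1)$. For any estimators $\check\lambda_N$ based on $\Pi_N\varphi$, put $\mathcal R_N(\lambda)=\E_{\tilde\nu_\lambda}w\big(\sqrt{\I_N}(\check\lambda_N-\lambda)\big)$. Then:
\begin{itemize}
\item[(a)] $\liminf_N\int\mathcal R_N\,d\pi\ge w^*$ for every $\pi$ as in \textbf{[Pr]};
\item[(b)] $\liminf_N\sup_{\lambda\in O}\mathcal R_N(\lambda)\ge w^*$ for every nonempty open set $O\subset(0,\infty)$;
\item[(c)] $\limsup_N\mathcal R_N(\lambda)\ge w^*$ for almost every $\lambda$.
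\end{itemize}
For $\check\lambda_N=\hat\lambda_N$, one has $\mathcal R_N(\lambda)\to w^*$ for every $\lambda>0$.
\end{corollary}

\begin{proof}
By Anderson's lemma \cite[Lemma~8.5]{vdV98}, the mean of $w$ under $\mathcal N(a,1)$ is at least $w^*$ for every $a$. Conditioning on $\Pi_N\varphi$ and applying Theorem~\ref{thm-bvm} gives (a), and (b) follows with a prior on $O$. If (c) failed on a set of positive measure, a prior on that set would contradict (a), by the reverse Fatou lemma. The last claim follows from Theorem~\ref{thm-clt}, since $w$ has only countably many discontinuities.
\end{proof}

\begin{remark}
Statement (b) is the local asymptotic minimax bound in the form of H\'ajek \cite{Haj72}, and it holds around every point. The passage from (a) to (c) is Le Cam's argument \cite{LeC53}; a null set must be excluded there because of superefficient estimators. We do not prove local asymptotic normality at each fixed $\lambda$, and the estimator is not claimed to converge uniformly in $\lambda$.
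\end{remark}

\section{A goodness-of-fit test based on frequency shells}\label{sec-gof}

Under \textbf{[Mod]}, all frequency shells should indicate the same coupling constant. Take $m\ge2$ and $0<s_1<\dots<s_m=1$, and put $s_0=0$ and $\V_0=\I_0=0$. Define the weight and the residual of the $j$-th shell by
\[
d_j=\I_{s_jN}-\I_{s_{j-1}N},\qquad e_j=\V_{s_jN}-\V_{s_{j-1}N}+\hat\lambda_Nd_j .
\]

\begin{corollary}
Under \textbf{[Mod]}, for every $\lambda>0$, $\ \sum_{j=1}^me_j^2/d_j\stackrel d\longrightarrow\chi^2(m-1)$.
\end{corollary}

\begin{proof}
Let $e_j^0$ be defined as $e_j$, with $\lambda$ in place of $\hat\lambda_N$. By Theorem~\ref{thm-clt} and \eqref{eq-const}, the vector $(e_j^0/\sqrt{d_j})_j$ converges to a standard Gaussian vector. Since $e_j=e_j^0-(d_j/\I_N)\sum_ie_i^0$, the vector $(e_j/\sqrt{d_j})_j$ is its projection on the hyperplane orthogonal to the unit vector $(\sqrt{d_j/\I_N})_j$. This unit vector converges, and the claim follows.
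\end{proof}

Rejecting the model when this statistic exceeds the quantile of order $1-\alpha$ of $\chi^2(m-1)$ gives a test of asymptotic level $\alpha$. No variance has to be estimated.

\section{Proofs}\label{sec-proofs}

We shall use one probability space for each $T\in(1,\infty]$, and we write $P_\lambda^\infty=P_\lambda$. Let $\xi$ be a random variable depending on $T$, on a finite scale $t\in[1,T]$, and possibly on some admissible multipliers. We write $\xi=\Ot(t^\alpha)$ if, for every $\kappa>0$,
\[
|\xi|\le\Xi\,\eta\,t^{\alpha+\kappa}.
\]
Here $\Xi$ depends neither on $t$ nor on the multipliers and is tight as $T$ varies, while each moment of $\eta$ is bounded uniformly in $T$, $t$ and the multipliers.

Such bounds can be added and multiplied. By Minkowski's inequality they can also be integrated over the parameters. In particular, $\int_1^t\Ot(s^\alpha)ds$ is $\Ot(t^{\alpha+1})$ if $\alpha\ge-1$, and is tight if $\alpha<-1$. A variable $\Ot(t^\alpha)$ with $\alpha<0$ tends to $0$ in probability as $t\to\infty$. We repeatedly use Bernstein's inequality $\|f\|_\infty\le Ct^{3/p}\|f\|_p$ for $f\in\mathcal T_t$.

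\subsection{Preliminary estimates}

For admissible multipliers $A,\chi,\chi'$ and $n=2,3$, define
\[
\mathcal S_{n,t}(X)=\big\langle A\wk{(\chi X_t)^n},\wk{(\chi'X_t)^n}\big\rangle,\qquad Y_t=4\int_0^tJ_s^2\wk{W_s^3}\,ds .
\]

\begin{lemma}\label{lem-gauss}
The following bounds hold.
\begin{itemize}
\item[(i)] $\|\wk{(\chi W_t)^n}\|_\infty=\Ot(t^{n/2})$ for $n=1,2,3$.
\item[(ii)] $\|\chi Y_t\|_6+\|Y_t\|_{H^{1/2}}=\Ot(1)$.
\item[(iii)] $\mathcal S_{n,t}(W)-\E_\mu\mathcal S_{n,t}=\Ot(t^{n-1})$.
\item[(iv)] $\big\|\wk{(\chi'W_t)^2}\cdot A\wk{(\chi W_t)^3}\big\|_{H^{-1/2}}=\Ot(t^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\sigma_t^2=\sum_kg_t(k)\le Ct$. For $n=1$, (i) follows from Gaussian moments and Bernstein's inequality with $p$ large. The cases $n=2,3$ follow from it. For the other bounds it suffices to estimate second moments, by hypercontractivity \cite{Jan97}.

If $p$ frequencies add up to $k$, one of them has modulus at least $|k|/p$. Together with $\sum_k\jb k^{-4}<\infty$, this gives
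\begin{equation}\label{eq-conv}
g_t^{*p}(k)\le C_pt^{p-1}\jb k^{-2}\quad(p\ge1),\qquad g_t^{*p}(0)=\sum_kg_t(k)\,g_t^{*(p-1)}(k)\le C_pt^{p-2}\quad(p\ge2).
\end{equation}
The $k$-th Fourier coefficient of $\wk{W_t^p}$ has second moment $p!\,g_t^{*p}(k)$. By \eqref{eq-J} and \eqref{eq-conv}, $g_s^{*3}(k)\le C$ whenever $J_s(k)\neq0$. Minkowski's inequality then gives $\E|\hat Y_t(k)|^2\le C\jb k^{-4}$. So the stationary field $\chi Y_t$ has bounded variance, and $\E\|Y_t\|_{H^{1/2}}^2\le C\log(2+t)$. This proves (ii).

Expand by Wick's theorem the variance in (iii), and the second moment of a Fourier coefficient of the field in (iv). Each is a sum, over pairings and frequencies, of products of values of $g_t,A,\chi,\chi'$. All these values are nonnegative, so both quantities are largest when $A=\chi=\chi'=1$. In that case we have a product of two Wick powers of $W_t$, of total degree $r$, say. It is a linear combination of the fields $\sigma_t^{2j}\wk{W_t^p}$ with $2j+p=r$.

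For (iii), $r=2n$ and only $p\ge2$ contributes to the variance, which is at most $Ct^{2n-2}$ by \eqref{eq-conv}. For (iv), $r=5$ and $p\ge1$. The $k$-th coefficient then has second moment at most $Ct^4\jb k^{-2}$, and it vanishes for $|k|>5t$. Summing against $\jb k^{-1}$ gives $Ct^4\log(2+t)$.
\end{proof}

\begin{lemma}\label{lem-coupling}
Fix $\lambda>0$. On every bounded time interval, $P_\lambda^T\to P_\lambda$ weakly. For each $T\in(1,\infty]$ there is a coupling of $X\sim P_\lambda^T$ and $W\sim\mu$, up to time $T$, for which $Z=X-W$ satisfies
\begin{equation}\label{eq-Z}
\|\chi Z_t\|_6+\|Z_t\|_{H^{1/2}}=\Ot(1),\qquad\|\chi X_t\|_\infty=\Ot(t^{1/2}).
\end{equation}
For $T<\infty$ one has $Z_t=\int_0^tJ_su_s\,ds$, where $u$ is the Girsanov drift of $P_\lambda^T$, and the process \eqref{eq-l} satisfies $\sup_T\E\int_0^T\|l_t\|_2^2dt<\infty$.
\end{lemma}

\begin{proof}
Let $T\ge2t$. Then $\rho_T=1$ on the frequencies of $\mathcal T_t$. Under $\mu$, the path $(X_s-\rho_s^2X_T)_{s\le t}$ is independent of $X_T$ and has the law of $(\beta_s)_{s\le t}$. This remains true under $P_\lambda^T$, whose density depends on $X_T$ only. The weak convergence thus follows from Theorem~\ref{thm-BG}(a).

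For $T<\infty$ we use F\"ollmer's drift \cite{Fol85,Leh13}. Let $\zeta(t,f)=\E e^{-\Gamma_T(f+W_T-W_t)}$ for $f\in\mathcal T_T$. As $e^{-\Gamma_T}$ is a positive Schwartz function on $\mathcal T_T$, the gradient $\nabla\log\zeta$ is locally Lipschitz in $f$, uniformly in $t\le T$. By Girsanov's theorem and pathwise uniqueness, $P_\lambda^T$ is the law of the strong solution of
\[
dX_t=J_t(dB_t+u_t\,dt),\qquad u_t=J_t\nabla\log\zeta(t,X_t).
\]
Along this solution,
\begin{equation}\label{eq-follmer}
\log\frac{dP_\lambda^T}{d\mu}=-\Gamma_T(X_T)-\log\mathcal Z_T=\int_0^T\jb{u_t,dB_t}+\frac12\int_0^T\|u_t\|_2^2dt .
\end{equation}
The relative entropy is finite and equals $\frac12\E\int_0^T\|u_t\|_2^2dt$, and $Z_T=X_T-W_T$ has all moments. So Theorem~\ref{thm-BG}(b) applies, and its left-hand side equals $-\log\mathcal Z_T$. We obtain
\[
\sup_T\E\Big[\|Z_T\|_4^4+\int_0^T\|l_t\|_2^2dt\Big]<\infty .
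\]

Put $K_t=Z_t+\lambda Y_t=\int_0^tJ_s\bar u_s\,ds$, where $\bar u_t=l_t-12\lambda J_t(\wk{W_t^2}\succ\theta_tZ_t)$. A function $f$ with frequencies of modulus at most $2t$ has $O(\log(2+t))$ nonzero Littlewood--Paley blocks, whence
\begin{equation}\label{eq-para}
\|f\succ g\|_2\le C\log(2+t)\,\|f\|_\infty\|g\|_2 .
\end{equation}
Since $\theta_tZ_t=\theta_tZ_T$, it follows from \eqref{eq-J} and Lemma~\ref{lem-gauss}(i) that $\|\bar u_t-l_t\|_2=\Ot(t^{-1/2})$. The Cauchy--Schwarz inequality on each Fourier mode and \eqref{eq-J} give, for $\kappa\in(0,1)$,
\begin{equation}\label{eq-K}
\sup_{t\le T}\|K_t\|_{H^{1-\kappa}}^2\le C\int_1^Ts^{-2\kappa}\|\bar u_s\|_2^2\,ds .
\end{equation}
The right-hand side is tight as $T$ varies.

Both marginals of $(X,W)$ converge on bounded time intervals. We define the coupling for $T=\infty$ as a subsequential limit of these pairs. For each $t_1$, the quantity $\sup_{t\le t_1}\|X_t-W_t+\lambda Y_t\|_{H^{1-\kappa}}$ is a continuous function of $(X,W)$. The tightness in \eqref{eq-K} therefore shows that $\sup_t\|K_t\|_{H^{1-\kappa}}$ is almost surely finite in the limit.

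For every $T\le\infty$ we now have $\|K_t\|_{H^1}\le t^\kappa\|K_t\|_{H^{1-\kappa}}$, that is, $\|K_t\|_{H^1}=\Ot(1)$. The embedding $H^1\subset L^6$ and Lemma~\ref{lem-gauss}(ii) give the first bound in \eqref{eq-Z}. The second follows from Bernstein's inequality with $p=6$ and Lemma~\ref{lem-gauss}(i).
\end{proof}

\begin{lemma}\label{lem-S}
In the couplings of Lemma~\ref{lem-coupling},
\[
\mathcal S_{3,t}(X)=\E_\mu\mathcal S_{3,t}+\Ot(t^2),\qquad\mathcal S_{2,t}(X)=\E_\mu\mathcal S_{2,t}+\Ot(t^{3/2}).
\]
\end{lemma}

\begin{proof}
Omitting the index $t$, we have
\[
\wk{(\chi X)^3}=\wk{(\chi W)^3}+3\wk{(\chi W)^2}\chi Z+\big(3\chi W(\chi Z)^2+(\chi Z)^3\big).
\]
The three terms have $L^2$ norms $\Ot(t^{3/2})$, $\Ot(t)$ and $\Ot(t^{1/2})$. Insert this expansion, and the same one for $\chi'$, into $\mathcal S_{3,t}$. The product of the two first terms is handled by Lemma~\ref{lem-gauss}(iii). The product of a first and a second term is
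\[
3\big\langle\wk{(\chi'W)^2}\cdot A\wk{(\chi W)^3},\chi'Z\big\rangle,
\]
or the same with $\chi$ and $\chi'$ exchanged. It is $\Ot(t^2)$ by Lemma~\ref{lem-gauss}(iv) and the $H^{1/2}$ bound in \eqref{eq-Z}. All the other products are $\Ot(t^2)$ by the Cauchy--Schwarz inequality.

For $n=2$, the difference $\wk{(\chi X)^2}-\wk{(\chi W)^2}=2\chi W\chi Z+(\chi Z)^2$ has $L^2$ norm $\Ot(t^{1/2})$. Parts (i) and (iii) of Lemma~\ref{lem-gauss} complete the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-ac}}

Consider the coupling with $T<\infty$ and set $\ell_t=u_t+\lambda v_t$. Since $dV_t=\jb{v_t,dB_t+u_t\,dt}$, formula \eqref{eq-follmer} shows that, on $\F_T$,
\begin{equation}\label{eq-LR}
\log\frac{dP^T_\lambda}{dQ_\lambda}=\int_0^T\jb{\ell_t,dB_t}+\frac12\int_0^T\|\ell_t\|_2^2dt .
\end{equation}
By \eqref{eq-l},
\[
\ell_t-l_t=12\lambda J_t\big(\wk{W_t^2}Z_t-\wk{W_t^2}\succ\theta_tZ_t\big)+4\lambda J_t\big(3W_tZ_t^2+Z_t^3\big).
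\]
The last term has $L^2$ norm $\Ot(t^{-1})$, by \eqref{eq-J} and \eqref{eq-Z}.

To treat the first term, fix a small absolute constant $\varepsilon_0>0$. Write $Z_t=Z'+Z''$, where $Z'=\Pi_{\varepsilon_0t}Z_t$ when $t$ exceeds a large constant, and $Z'=0$ otherwise. Then $\theta_tZ'=Z'$. By \eqref{eq-J}, only the blocks $\Delta_j\wk{W_t^2}$ with $2^j\ge ct$ contribute to $J_t(\wk{W_t^2}Z')$ or to $J_t(\wk{W_t^2}\succ Z')$. For these indices $S_{j-1}Z'=Z'$, provided $\varepsilon_0$ is small enough. Hence the contribution of $Z'$ vanishes.

On the other hand, $\|Z''\|_2\le Ct^{-1/2}\|Z_t\|_{H^{1/2}}=\Ot(t^{-1/2})$. By \eqref{eq-para}, its contribution has $L^2$ norm $\Ot(t^{-3/2}\cdot t\cdot t^{-1/2})$. Altogether,
\[
\|\ell_t-l_t\|_2=\Ot(t^{-1}).
\]

It follows that $\int_0^T\|\ell_t\|_2^2dt$ is tight as $T$ varies. So is the stochastic integral in \eqref{eq-LR}, of which it is the bracket. Thus for every $\varepsilon>0$ there is $b<\infty$, independent of $T$, such that
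\[
P_\lambda^T(E)\le\varepsilon+b\,Q_\lambda(E),\qquad E\in\F_T .
\]
Letting $T\to\infty$ gives $P_\lambda(E)\le\varepsilon+bQ_\lambda(E)$ for every open set $E$ of paths on a bounded time interval. This inequality extends to $\bigcup_t\F_t$ by outer regularity, and to $\F_\infty$ by the monotone class theorem. As $\varepsilon$ is arbitrary, $P_\lambda\ll Q_\lambda$.\qed

\subsection{Proof of Theorem~\ref{thm-clt}}

Let $1\le N'\le N$ and $N''\in[1,\infty]$. By \eqref{eq-J}, $\jb{v^{N'}_t,v^{N''}_t}$ has the form $Ct^{-3}\mathcal S_{3,t}(X)$ for suitable admissible multipliers. Integrating Lemma~\ref{lem-S} over $t$, we get under $P_\lambda$
\begin{equation}\label{eq-bracket}
[V^{N'},V^{N''}]_{2N}=\E_\mu\big[V^{N'}_{2N}V^{N''}_{2N}\big]+\Ot(1)=\I_{N'\wedge N''}+\Ot(1).
\end{equation}
The second equality is Wick's formula, with $\rho_{2N}(k)=1$ for $|k|\le N$.

By Girsanov's theorem, the processes $V^{N'}+\lambda[V^{N'},V]$ are continuous $Q_\lambda$-local martingales, with the same brackets as the $V^{N'}$. Given real numbers $\alpha_1,\dots,\alpha_m$, let
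\[
M^N=\I_N^{-1/2}\sum_j\alpha_j\big(V^{s_jN}+\lambda[V^{s_jN},V]\big).
\]
By \eqref{eq-const}, \eqref{eq-data} and \eqref{eq-bracket},
\[
[M^N]_{2N}\to\sum_{i,j}\alpha_i\alpha_j(s_i\wedge s_j),\qquad M^N_{2N}-\I_N^{-1/2}\sum_j\alpha_j\big(\V_{s_jN}+\lambda\I_{s_jN}\big)\to0 .
\]
These limits hold in $P_\lambda$-probability, hence also in $\tilde P_\lambda$-probability. For fixed $t$ and $s_1N\ge t$, the process $\I_N^{1/2}M^N$ does not depend on $N$ on $[0,t]$. So $M_t^N$ and $[M^N]_t$ tend to $0$. Finally, $\tilde P_\lambda\ll Q_\lambda$ by Proposition~\ref{prop-ac}. Lemma~\ref{lem-clt} in Appendix~\ref{app-clt} and the Cram\'er--Wold device give the result.\qed

\subsection{Proof of Proposition~\ref{prop-shift}}

In this proof $T=2N$. We write
\[
x=\Pi_NX_T,\qquad y=X_T-x,\qquad V^\perp=V_T-\V_N,\qquad\I^\perp=\E_\mu V_T^2-\I_N .
\]
As in \eqref{eq-bracket}, $\E_\mu[\V_NV_T]=\I_N$. Together with \eqref{eq-conv}, this gives
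\begin{equation}\label{eq-perp}
\E_\mu[(V^\perp)^2]=\E_\mu[V^\perp V_T]=\I^\perp\le CN .
\end{equation}
Under $\mu$, the variables $x$, $y$ and the bridge $(X_t-\rho_t^2\rho_T^{-2}X_T)_{t\le T}$ are independent. The covariance of $y$ is the multiplier $\Sigma=(1-\Pi_N)g_T\le N^{-2}$. We denote by $\gamma$ the Gaussian density of $y$ on the space $(1-\Pi_N)\mathcal T_T$.

\medskip
\noindent\emph{\underline{First step}: $V^\perp$ is a divergence in the variable $y$.}

For $s\in[0,1]$, the field $x+sy$ is the image of $X_T$ by an admissible multiplier. Define
\[
f=4\int_0^1\wk{(x+sy)^3}\,ds,\qquad q=12\int_0^1s\,\wk{(x+sy)^2}\,ds,\qquad F=\Sigma f .
\]
The differential of $F$ with respect to $y$ is $z\mapsto\Sigma(qz)$. It is conjugate to the symmetric operator $S=\Sigma^{1/2}q\,\Sigma^{1/2}$, where $q$ acts by multiplication. With $\sigma^2=\sum_k\Sigma(k)$, a computation in the Fourier basis gives
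\[
\operatorname{Tr}S=\sigma^2\int q,\qquad\operatorname{Tr}S^2=\jb{q,(\Sigma*\Sigma)q},\qquad\|S\|_{\rm op}\le N^{-2}\|q\|_\infty .
\]
Here $\Sigma*\Sigma$ is the multiplier whose symbol is the convolution square of that of $\Sigma$. It is bounded by $C/N$.

The variance used in $\wk{(x+sy)^4}$ is a constant plus $s^2\sigma^2$, and the derivative of $H_4$ with respect to the variance is $-6H_2$. Therefore
\[
\frac d{ds}\wk{(x+sy)^4}=4y\wk{(x+sy)^3}-12s\sigma^2\wk{(x+sy)^2}.
\]
Integrating over $s$ and over the torus, we obtain
\begin{equation}\label{eq-div}
V^\perp=\jb{F,\Sigma^{-1}y}-\operatorname{Tr}S .
\end{equation}
The right-hand side is the Gaussian divergence of $F$ in $y$. Apply the variance formula for a divergence \cite[Section~1.3]{Nua06}, and Gaussian integration by parts against $V_T$. By \eqref{eq-perp}, they give
\[
\E_\mu\big[\jb{f,\Sigma f}+\operatorname{Tr}S^2\big]=\I^\perp,\qquad\E_\mu\big\langle F,4\wk{X_T^3}\big\rangle=\I^\perp .
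\]
Up to constants, $\jb{f,\Sigma f}$ and $\jb{F,4\wk{X_T^3}}$ are averages of variables of the form $N^{-2}\mathcal S_{3,T}$. Likewise, $\operatorname{Tr}S^2$ is an average of variables of the form $N^{-1}\mathcal S_{2,T}$. Lemma~\ref{lem-S} therefore yields, under $P_\lambda$,
\begin{equation}\label{eq-lln}
\jb{f,\Sigma f}+\operatorname{Tr}S^2=\I^\perp+\Ot(N^{1/2}),\qquad\big\langle F,4\wk{X_T^3}\big\rangle=\I^\perp+\Ot(1).
\end{equation}

\medskip
\noindent\emph{\underline{Second step}: change of variables.}

We use a finite-dimensional transformation of the kind studied by Ramer \cite{Ram74}. Let $\Psi$ replace $y$ by $y-\delta F$, leaving $x$ and the bridge unchanged. That is,
\[
(\Psi X)_t=X_t-\delta F_t,\qquad F_t=\rho_t^2\rho_T^{-2}F,\qquad t\le T .
\]
The field $F$ has only frequencies $|k|>N$, so $F_t=0$ for $t\le N$. Hence $G\circ\Psi=G$ for every $G$ as in (a).

Let $\mathcal C=\{\|x\|_\infty\le N^{2/3},\ \|y\|_\infty\le N^{2/3}\}$. By \eqref{eq-Z}, $P_\lambda(\mathcal C)\to1$. On $\mathcal C$ we have $\|q\|_\infty\le CN^{4/3}$, and thus $\|\delta S\|_{\rm op}\le C|h|N^{-7/6}\le1/2$ for large $N$. For fixed $x$, the section of $\mathcal C$ is convex. In the coordinates $\Sigma^{-1/2}y$, the map $y\mapsto y-\delta F$ is the identity plus a contraction on this section. It is therefore injective there, with Jacobian $\det(1-\delta S)>0$. Set
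\[
R_N=\mathbf 1_{\mathcal C}\;\frac{\gamma(y-\delta F)\det(1-\delta S)}{\gamma(y)}\;\frac{\mathcal E_T^{\lambda+\delta}(\Psi X)}{\mathcal E^\lambda_T(X)},
\]
with $R_N=0$ if $\lambda+\delta\le0$. The change of variables formula in $y$ gives
\[
\E_{Q_{\lambda+\delta}}[G]\ge\E_\mu\big[G\,\mathcal E_T^{\lambda+\delta}\,\mathbf 1_{\Psi(\mathcal C)}\big]=\E_{Q_\lambda}[G\,R_N],
\]
which is (a).

\medskip
\noindent\emph{\underline{Third step}: expansion of $\log R_N$.}

We work on $\mathcal C$, and $o(1)$ denotes a term which tends to $0$ in $P_\lambda$-probability. Recall that $\delta=O(N^{-1/2})$. By \eqref{eq-perp} and \eqref{eq-lln}, $\delta^2\operatorname{Tr}S^2$ is bounded in probability. As $\|\delta S\|_{\rm op}\to0$, it follows that
\[
\log\det(1-\delta S)=-\delta\operatorname{Tr}S-\tfrac12\delta^2\operatorname{Tr}S^2+o(1).
\]
Also, $\log\gamma(y-\delta F)-\log\gamma(y)=\delta\jb{F,\Sigma^{-1}y}-\frac12\delta^2\jb{f,\Sigma f}$. With \eqref{eq-div} and \eqref{eq-lln}, we get
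\begin{equation}\label{eq-exp1}
\log\frac{\gamma(y-\delta F)\det(1-\delta S)}{\gamma(y)}=\delta V^\perp-\tfrac12\delta^2\I^\perp+o(1).
\end{equation}

By \eqref{eq-Z}, $\|f\|_2=\Ot(N^{3/2})$. For $N\le t\le T$ this gives $\|\delta F_t\|_2=\Ot(N^{-1})$, and then $\|\delta F_t\|_\infty=\Ot(N^{1/2})$ by Bernstein's inequality. On the segment between $X_t$ and $(\Psi X)_t$, the second Hermite polynomial is thus $\Ot(N)$ in supremum norm. Taylor's formula and \eqref{eq-lln} give
\begin{equation}\label{eq-exp2}
V_T\circ\Psi=V_T-\delta\big\langle F,4\wk{X_T^3}\big\rangle+\Ot(N^{-1})=V_T-\delta\I^\perp+o(1).
\end{equation}
For the same reason, $\Psi$ changes $\wk{X_t^3}$ by $\Ot(1)$ in $L^2$. So it changes $v_t$ by $\Ot(N^{-3/2})$, while $\|v_t\|_2=\Ot(1)$. Integrating over $t\in[N,T]$, and treating $[V]_T$ itself as in \eqref{eq-bracket}, we find
\begin{equation}\label{eq-exp3}
[V]_T\circ\Psi=[V]_T+\Ot(N^{-1/2}),\qquad[V]_T=\I_N+\I^\perp+\Ot(1).
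\end{equation}
Combining \eqref{eq-exp1}, \eqref{eq-exp2} and \eqref{eq-exp3},
\begin{align*}
\log R_N&=\big(\delta V^\perp-\tfrac12\delta^2\I^\perp\big)+\big(-\delta V_T+(\lambda+\delta)\delta\I^\perp\big)-\big(\lambda\delta+\tfrac12\delta^2\big)(\I_N+\I^\perp)+o(1)\\
&=-\delta(\V_N+\lambda\I_N)-\tfrac12\delta^2\I_N+o(1).
\end{align*}
The last line equals $-hU_N-h^2/2+o(1)$, which proves (b).\qed

\subsection{Proof of Theorem~\ref{thm-bvm}}

Let $\mathbb P(d\lambda,dX)=\pi(d\lambda)\tilde P_\lambda(dX)$ and $\mathbb Q(d\lambda,dX)=\mathbf 1_{\lambda>0}\,d\lambda\,Q_\lambda(dX)$. By \textbf{[Pr]} and Proposition~\ref{prop-ac}, $\mathbb P$ has a density $D(\lambda,X)$ with respect to $\mathbb Q$. Write $x=\Pi_N\varphi$, and let $\gamma_N$ be its law under the free field. Let $p_N(\lambda,x)$ be the density of $(\lambda,x)$ under $\mathbb P$ with respect to $d\lambda\,\gamma_N(dx)$. Both $D$ and $p_N$ are extended by $0$ to $\lambda\le0$.

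\medskip
\noindent\emph{\underline{First step}: translation of the posterior density.}

Fix $b>0$ and $h\in\mathbb R$. Put $\delta=h/\sqrt{\I_N}$ and $L=e^{-hU_N-h^2/2}\mathbf 1_{|U_N|\le b}$, so that $L\le L_0:=e^{|h|b}$. We claim that
\begin{equation}\label{eq-trans}
\epsilon_N(h):=\iint\big(p_N(\lambda,x)L-p_N(\lambda+\delta,x)\big)_+\,d\lambda\,\gamma_N(dx)\longrightarrow0 .
\end{equation}

Let $\varepsilon>0$. Consider the products of a Lipschitz function of $\lambda$, compactly supported in $(0,\infty)$, and a bounded function of the path on a bounded time interval. They span a dense subspace of $L^1(\mathbb Q)$. Taking the positive part of a suitable linear combination, we obtain $D'\ge0$ with $\|D-D'\|_{L^1(\mathbb Q)}\le\varepsilon$. This function is $\F_{t_0}$-measurable in $X$ for some $t_0$. In $\lambda$, it is compactly supported in $(0,\infty)$ and Lipschitz, uniformly in $X$.

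Let $\iota(\lambda,x)$ be the indicator of the set where the integrand in \eqref{eq-trans} is positive. For large $N\ge t_0$, apply Proposition~\ref{prop-shift}(a) to $G=D'(\lambda+\delta,X)\,\iota(\lambda,x)$. This gives
\begin{align*}
\iint\iota(\lambda,x)\,p_N(\lambda+\delta,x)\,d\lambda\,\gamma_N(dx)
&\ge\int\E_{Q_{\lambda+\delta}}\big[D'(\lambda+\delta,X)\,\iota\big]d\lambda-\varepsilon\\
&\ge\int\E_{Q_\lambda}\big[D'(\lambda+\delta,X)\,\iota\cdot(R_N\wedge L)\big]d\lambda-\varepsilon\\
&\ge\E_{\mathbb P}\big[\iota\cdot(R_N\wedge L)\big]-(1+L_0)\varepsilon-O(|\delta|).
\end{align*}
By Proposition~\ref{prop-shift}(b), $L-R_N\wedge L\to0$ in $\tilde P_\lambda$-probability for each $\lambda$. By bounded convergence, it also tends to $0$ in $L^1(\mathbb P)$. Since $\E_{\mathbb P}[\iota L]=\iint\iota\,p_NL\,d\lambda\,d\gamma_N$, we conclude that $\limsup_N\epsilon_N(h)\le(1+L_0)\varepsilon$. This proves \eqref{eq-trans}.

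\medskip
\noindent\emph{\underline{Second step}: identification of the limit.}

Let $r_N$ be the conditional density of $U_N$ given $x$, let $\mathfrak n$ be the standard normal density, and put $\psi_N=r_N/\mathfrak n$. Adding $\delta$ to $\lambda$ adds $h$ to $U_N$, and $e^{-hz-h^2/2}=\mathfrak n(z+h)/\mathfrak n(z)$. Hence
\[
\epsilon_N(h)=\E_{\mathbb P}\int_{-b}^b\big(\psi_N(z)-\psi_N(z+h)\big)_+\,\mathfrak n(z+h)\,dz .
\]
As $\epsilon_N(h)\le e^{|h|b}$, we may integrate \eqref{eq-trans} over $|h|\le2b$. Using that $\mathfrak n$ is bounded below on $[-b,b]$, and exchanging the roles of the two variables, we obtain
\[
\E_{\mathbb P}\int_{-b}^b\int_{-b}^b|\psi_N(z)-\psi_N(z')|\,dz\,dz'\longrightarrow0 .
\]
Let $\bar\psi_N=\int_{-b}^br_N\big/\int_{-b}^b\mathfrak n$, which is a weighted average of $\psi_N$ on $[-b,b]$. The last limit implies $\E_{\mathbb P}\int_{-b}^b|r_N-\bar\psi_N\mathfrak n|\to0$. Moreover,
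\[
\int_{\mathbb R}|r_N-\mathfrak n|\le\int_{-b}^b|r_N-\bar\psi_N\mathfrak n|+2\int_{|z|>b}r_N+2\int_{|z|>b}\mathfrak n .
\]
By Theorem~\ref{thm-clt}, $\E_{\mathbb P}\int_{|z|>b}r_N=\mathbb P(|U_N|>b)\to\int_{|z|>b}\mathfrak n$. Therefore
\[
\limsup_N\E_{\mathbb P}\int_{\mathbb R}|r_N-\mathfrak n|\le4\int_{|z|>b}\mathfrak n .
\]
Letting $b\to\infty$ ends the proof, since total variation is invariant under the affine map from $\lambda$ to $U_N$.\qed

\appendix

\section{A central limit theorem under a change of measure}\label{app-clt}

The next lemma is a form of R\'enyi's mixing property \cite{Ren58}. The brackets are required to converge only under the dominated measure.

\begin{lemma}\label{lem-clt}
Let $P\ll Q$ be probabilities on $\F_\infty$, let $M^N$ be continuous $Q$-local martingales starting at $0$, and let $t_N\to\infty$. Assume that, in $P$-probability, $[M^N]_{t_N}$ tends to a constant $\varsigma^2$, and $M_t^N\to0$ and $[M^N]_t\to0$ for each fixed $t$. Then $M^N_{t_N}$ converges in distribution under $P$ to $\mathcal N(0,\varsigma^2)$.
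\end{lemma}

\begin{proof}
Let $D=dP/dQ$ and $\varepsilon>0$. Choose $t_0$ such that $D'=\E_Q[D\mid\F_{t_0}]$ satisfies $\E_Q|D-D'|\le\varepsilon$. For $t_N\ge t_0$, let $\tau$ be the minimum of $t_N$ and the first time at which $[M^N]-[M^N]_{t_0}$ reaches $\varsigma^2+1$. For $\omega\in\mathbb R$, the variable
\[
\Lambda_N=\exp\Big(i\omega(M^N_\tau-M^N_{t_0})+\frac{\omega^2}2\big([M^N]_\tau-[M^N]_{t_0}\big)\Big)
\]
is bounded by $b=e^{\omega^2(\varsigma^2+1)/2}$, and $\E_Q[\Lambda_N\mid\F_{t_0}]=1$. Hence
\[
|\E_P\Lambda_N-1|=\big|\E_Q[(D-D')\Lambda_N]\big|\le b\varepsilon .
\]
By assumption $P(\tau=t_N)\to1$, and $\Lambda_N-\exp(i\omega M^N_{t_N}+\omega^2\varsigma^2/2)\to0$ in $P$-probability. Bounded convergence, followed by $\varepsilon\to0$, gives $\E_P\exp(i\omega M^N_{t_N})\to e^{-\omega^2\varsigma^2/2}$.
\end{proof}

\section{Computation of the asymptotic information}\label{app-const}

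For $\xi_1,\xi_2,\xi_3\in\mathbb R^3$, let $k_i$ be the lattice point nearest to $N\xi_i$. Put $\xi_4=-\xi_1-\xi_2-\xi_3$ and $k_4=-k_1-k_2-k_3$. Then
\[
\frac{\I_N}N=24\int_{\mathbb R^9}\prod_{i=1}^4\frac{N^2\,\mathbf 1_{|k_i|\le N}}{\jb{k_i}^2}\,d\xi_1d\xi_2d\xi_3 .
\]
Since $|N\xi_i-k_i|\le3$, the $i$-th factor is at most $16\,\bar g(\xi_i)$, where $\bar g(\xi)=|\xi|^{-2}\mathbf 1_{|\xi|\le4}$. This function belongs to $L^{4/3}(\mathbb R^3)$, so $\int\prod_i\bar g(\xi_i)=\int(\bar g*\bar g)^2$ is finite by Young's inequality. By dominated convergence,
\[
\frac{\I_N}N\longrightarrow24\int_{\mathbb R^3}(g*g)^2,\qquad g(\xi)=|\xi|^{-2}\mathbf 1_{|\xi|\le1}.
\]
Finally, $\int g(\xi)e^{i\xi\cdot z}d\xi=4\pi\,\mathrm{Si}(|z|)/|z|$. Plancherel's formula turns the limit into
\[
\frac{24}{(2\pi)^3}\,(4\pi)^5\int_0^\infty\frac{\mathrm{Si}(r)^4}{r^2}\,dr,
\]
which is \eqref{eq-const}.

\end{document}
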